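\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ra}{\rightarrow}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\spin}{spin}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
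\newtheorem{lemma}[proposition]{Lemma}
\newtheorem*{conjC}{Conjecture $C(m)$}

\title{On the number of ramified primes in nilpotent extensions\\ of class three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite nilpotent group $G$ with minimal number of generators $d$, the
conjecture of Boston and Markin predicts a Galois extension of $\Q$ with group
$G$ in which only $d$ primes ramify. This is known for semiabelian nilpotent
groups, which include all groups of nilpotency class two but not all groups of
class three. Assuming the conjecture that short sums of Dirichlet characters
cancel, we prove it for every nilpotent group of class three, and more generally
for every nilpotent group that can be built from groups of class two by
semidirect products and quotients. We show unconditionally that a split
embedding problem over a totally real field, whose kernel has class two and is
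generated by one orbit, can be solved with a single new ramified prime, provided
certain spins of that prime are trivial. The character sum conjecture is used
only to show that these spins are equidistributed.
\end{abstract}

\section{Introduction}\label{S:intro}

Given a finite group $G$, how few primes can ramify in a Galois extension
$L/\Q$ with group $G$? Write $d(G)$ for the minimal number of generators of $G$.
If $L/\Q$ is tamely ramified, then its inertia groups are cyclic and generate
$G$, so at least $d(G^{ab})$ primes ramify. Boston and Markin \cite{BM}
conjectured that every non-trivial $G$ can be realized with only
$\max(1,d(G^{ab}))$ ramified places. For nilpotent $G$ this number is $d(G)$. We
define a \emph{minimal realization} of a finite nilpotent group $G$ to be a
totally real, tamely ramified Galois extension of $\Q$ with group $G$ in which
exactly $d(G)$ primes ramify.

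Every nilpotent group of class at most two has a minimal realization \cite{KNS}.
In class three the problem is open, already for the groups of order $p^5$. In
this paper we treat class three. Our answer is conditional on the following
conjecture about Dirichlet characters, in which $m$ is a fixed integer.

\begin{conjC}
For every $\eta>0$ there are $\delta,C>0$ with the following property. If
$R\geq 2$, if $\chi$ is a primitive Dirichlet character of order dividing $m$
whose conductor $Q$ is squarefree with $1<Q\leq R^{1/\eta}$, and if $I$ is an
interval of length at most $R$, then
$$
\Big|\sum_{t\in I\cap\Z}\chi(t)\Big|\leq CR^{1-\delta}.
$$
\end{conjC}

This is the short character sum conjecture of Friedlander, Iwaniec, Mazur and
Rubin \cite{FIMR}, with characters of order dividing $m$ in place of real
characters. Burgess's bound \cite{Burgess} proves it for $\eta>1/4$, but we need
it for small $\eta$.

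\begin{theorem}\label{T:class3}
Let $G$ be a non-trivial finite nilpotent group of class at most three, and let
$m\geq 3$ be a multiple of its exponent. Assume Conjecture $C(m)$. Then $G$ has
infinitely many minimal realizations.
\end{theorem}

The argument also covers many groups of higher class. We say that a finite group
$G$ is \emph{built from class $c$} if there are subgroups
\begin{equation}\label{E:chain}
1=G_0\subset G_1\subset\dots\subset G_r=G\qquad\text{with}\qquad G_i=N_iG_{i-1},
\end{equation}
where $N_i$ is a normal subgroup of $G_i$ that is nilpotent of class at most
$c$. Thus $G_i$ is a quotient of $N_i\rtimes G_{i-1}$. The groups built from
class one are called \emph{semiabelian}.

\begin{theorem}\label{T:built}
Let $G$ be a finite nilpotent group built from class two, and let $m\geq 3$ be a
multiple of its exponent. Assume Conjecture $C(m)$. Then for every finite set
$S$ of primes, $G$ has a minimal realization in which all primes of $S$ split
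completely.
\end{theorem}

\begin{corollary}\label{C:p5}
Let $p$ be a prime, and assume Conjecture $C(p^5)$. Then every group of order
dividing $p^5$ has a minimal realization.
\end{corollary}

For $p\geq5$ and $d\geq2$, the largest $d$-generator group of class three and
exponent $p$ is not semiabelian (Proposition~\ref{P:notsemi}). For $d=2$ it has
order $p^5$.

\subsection{Other groups}

Theorem~\ref{T:built} is proved by adding one generator and one ramified prime
at a time. The inductive step does not require the group already constructed to
be nilpotent.

\begin{theorem}\label{T:step}
Let $L/\Q$ be a totally real Galois extension with group $H$, and let $S$ be a
finite set of primes. Let $N$ be a finite nilpotent group of class at most two
with an action of $H$. Suppose that $N$ is generated by the $H$-orbit of an
element $x$ with $x^m=1$, where $m\geq3$. Assume Conjecture $C(m)$. Then there
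is a set of primes $q$ of positive density, all split completely in $L$, for
each of which there is a totally real Galois extension $L'/\Q$ containing $L$
such that
\begin{enumerate}
\item $\Gal(L'/\Q)\cong N\rtimes H$, compatibly with the maps to $H$;
\item $L'/L$ is unramified outside $q$ and at most tamely ramified above $q$;
\item every prime of $L$ above $S$ splits completely in $L'$.
\end{enumerate}
\end{theorem}

The primes $q$ are described explicitly. They are norms of prime elements $\pi$
of an auxiliary Galois field, for which certain conjugates $\sigma\pi$ are $m$th
powers modulo $\pi$. The power residue symbol of $\sigma\pi$ modulo $\pi$ is
called a \emph{spin}. We prove unconditionally that every such $q$ works
(Theorem~\ref{T:main}). Conjecture $C(m)$ is needed to show that such $q$ exist
(Theorem~\ref{T:spin}).

\subsection{History of the problem and previous work}

The method of Scholz and Reichardt realizes a group of odd order $p^n$ with at
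most $n$ ramified primes \cite[Chapter 2]{Serre}. Plans \cite{Plans} replaced
$n$ by a sum of ranks of lower central factors, and Markin and Ullom \cite{MU}
gave bounds of this kind over number fields. The conjectured number of primes
was obtained by Boston and Markin \cite{BM} for abelian groups and groups of
order at most $32$, and by Nomura \cite{Nomura} for $3$-groups of order at most
$3^5$. Kisilevsky and Sonn \cite{KS} obtained it for a family of $p$-groups
which Neftin \cite{Neftin} showed to be all semiabelian $p$-groups. Kisilevsky,
Neftin and Sonn \cite{KNS} then treated all semiabelian nilpotent groups (see
Dentzer \cite{Dentzer} for this class of groups). Their theorem, which is
unconditional, is the closest earlier result to Theorem~\ref{T:built}. There are
also bounds obtained by specializing covers of the line \cite{BS}, and results
over rational function fields with large constant field \cite{Shusterman}.

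Two ideas in our construction are classical. The idea of solving an embedding
problem and then twisting the solution to remove unwanted ramification is that
of Scholz and Reichardt. The use of Kummer generators whose conjugates are power
residues of one another goes back to Shafarevich (see \cite[Chapter IX]{NSW},
and \cite{Demeio} for a recent use). In those arguments the generator is allowed
to have several prime factors, and here it must be prime.

Spins were introduced by Friedlander, Iwaniec, Mazur and Rubin \cite{FIMR}.
Koymans and Milovic \cite{KM} proved the joint equidistribution of quadratic
spins under the short character sum conjecture. Section~\ref{S:spin} adapts the
method of these two papers to $m$th power residue symbols. In particular, the
reduction to character sums along lines is from \cite{FIMR}, and the treatment
of square factors in Lemma~\ref{L:count} follows \cite{KM}.

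\subsection{Outline of the paper}

In Section~\ref{S:main} we define spins, state the unconditional main theorem,
deduce the results above, and prove the main theorem. In Section~\ref{S:spin} we
prove that spins are equidistributed. In Section~\ref{S:groups} we prove the
facts we need about groups built from class two. Section~\ref{S:further}
describes what remains open.

\section{Statement and proof of the main theorem}\label{S:main}

We define spins in Subsection~\ref{SS:spins} and state the main theorem in
Subsection~\ref{SS:state}. In Subsection~\ref{SS:field} we choose the field in
which the spins are taken. In Subsection~\ref{SS:univ} we construct a cover of
$N$ whose Galois cohomology can be computed over that field. The proof is
completed in Subsection~\ref{SS:proof}.

\medskip
\noindent{\bf Notation.}
For a number field $F$ we write $G_F$ for its absolute Galois group. For each
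place $\ell$ of $\Q$ we fix a decomposition group $G_\ell\subset G_\Q$.
Homomorphisms and cochains on Galois groups are continuous. We write $\Nm$ for
the absolute norm.

\subsection{Spins}\label{SS:spins}

Let $m\geq3$, and let $M/\Q$ be a finite Galois extension containing $\mu_m$,
with group $\Gamma$ and ring of integers $\cO$. The field $M$ is totally
complex. We call a positive integer $f$ a \emph{modulus} for $M$ if
\begin{enumerate}
\item[(i)] $m\Disc(M)$ divides $f$, and for every prime $v\mid f$ of $M$ the
elements of $1+f\cO_v$ are $m$th powers in $M_v$;
\item[(ii)] every unit of $\cO$ congruent to $1$ modulo $f$ is the $m$th power
of a unit;
\item[(iii)] the primes dividing $f$ generate the class group of $M$.
\end{enumerate}
Condition (ii) can be met by Chevalley's theorem \cite{Chevalley} that every
subgroup of finite index in $\cO^\times$ contains a congruence subgroup. So
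moduli exist, and every multiple of a modulus is a modulus.

Fix a modulus $f$. For an integral ideal $\fa$ prime to $f$, and $y\in M$
integral away from $f$, let $\leg{y}{\fa}\in\mu_m\cup\{0\}$ be the $m$th power
residue symbol. It is multiplicative in both arguments, and
$\sigma\leg{y}{\fa}=\leg{\sigma y}{\sigma\fa}$ for $\sigma\in\Gamma$. Write
$[y]$ for the part of the ideal $(y)$ that is prime to $f$. The product formula
for Hilbert symbols \cite[VI.8]{Neu} gives, for non-zero $y,z$ integral away
from $f$,
\begin{equation}\label{E:recip}
\leg{y}{[z]}=c(y,z)\leg{z}{[y]}.
\end{equation}
Here $c(y,z)\in\mu_m$ is a product of Hilbert symbols at the primes $v\mid f$.
It depends only on the classes of $y$ and $z$ in the groups
$M_v^\times/M_v^{\times m}$ for $v\mid f$, and by (i) it equals $1$ if $y$ or
$z$ is congruent to $1$ modulo $f$.

Let $\cP$ be the set of prime ideals $\fp$ of degree one that have a generator
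$\pi\equiv1\pmod f$. By the Chebotarev density theorem, $\cP$ has positive
density. For $\fp\in\cP$ and $\sigma\neq1$ we define
$$
\spin(\sigma,\fp)=\leg{\sigma\pi}{\fp}\in\mu_m .
$$
By (ii) this does not depend on $\pi$. By \eqref{E:recip} we have
\begin{equation}\label{E:sym}
\spin(\sigma,\fp)=\leg{\pi}{\sigma\fp}=\sigma\big(\spin(\sigma^{-1},\fp)\big).
\end{equation}
The following theorem is proved in Section~\ref{S:spin}.

\begin{theorem}\label{T:spin}
Assume Conjecture $C(m)$. Let $T\subset\Gamma$ satisfy
$T\cap T^{-1}=\emptyset$. As $\fp$ ranges over $\cP$, ordered by norm, the
vector $(\spin(\sigma,\fp))_{\sigma\in T}$ is equidistributed in $\mu_m^T$.
\end{theorem}

\subsection{Statement of the main theorem and its consequences}\label{SS:state}

The next theorem does not assume any conjecture.

\begin{theorem}\label{T:main}
Let $L,H,S,N,x,m$ be as in Theorem~\ref{T:step}. There are a finite Galois
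extension $M/\Q$ containing $L(\mu_m)$, a modulus $f$ for $M$, and a subset
$T\subset\Gal(M/\Q)$ with $T\cap T^{-1}=\emptyset$, such that the following
holds. If $\fp\in\cP$ satisfies $\spin(\sigma,\fp)=1$ for all $\sigma\in T$,
then there is a totally real Galois extension $L'/\Q$ containing $L$ with
properties 1, 2 and 3 of Theorem~\ref{T:step} for $q=\Nm\fp$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:step}]
By Theorem~\ref{T:spin}, a proportion $m^{-|T|}$ of the primes in $\cP$ satisfy
the hypothesis of Theorem~\ref{T:main}. Their norms split completely in $M$, and
hence in $L$. These norms have positive lower density among the rational primes,
so they contain a set of positive density.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:built}]
Let $d=d(G)$. By Lemma~\ref{L:gens} below, there are generators $g_1,\dots,g_d$
of $G$ such that the normal closure $K_j$ of $g_j$ in
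$H_j=\langle g_1,\dots,g_j\rangle$ has class at most two. The subgroup generated
by the $H_{j-1}$-conjugates of $g_j$ is normalized by $H_{j-1}$ and contains
$g_j$, so it equals $K_j$. Also, $H_j$ is a quotient of $K_j\rtimes H_{j-1}$.

We construct totally real, tamely ramified Galois extensions $L_j/\Q$ with group
$H_j$, in which at most $j$ primes ramify and the primes of $S$ split
completely. Let $L_0=\Q$. Given $L_{j-1}$, apply Theorem~\ref{T:step} with
$L=L_{j-1}$, $N=K_j$ and $x=g_j$, and let $L_j\subset L'$ be the subfield
corresponding to the quotient $H_j$. Finally, at least $d$ primes ramify in
$L_d$, since it is tame and $d(G^{ab})=d$.
\end{proof}

Theorem~\ref{T:class3} and Corollary~\ref{C:p5} now follow from
Proposition~\ref{P:examples}, which shows that the groups in them are built from
class two. To obtain infinitely many realizations, we repeatedly add to $S$ the
primes that ramify in the realizations already found.

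\subsection{The auxiliary field}\label{SS:field}

We now begin the proof of Theorem~\ref{T:main}. We may enlarge $S$ so that it
contains the primes dividing $m\Disc(L)$. Let $Z=[N,N]$. This group is central
in $N$. It is generated by commutators of elements of order dividing $m$, so it
is killed by $m$. We view $Z$ as a $G_\Q$-module through $H$, and put
$Z^\vee=\Hom(Z,\mu_m)$. Let $\cV$ be the group of classes in
$H^1(G_\Q,Z^\vee)$ that are unramified at all primes outside $S$. It is finite
\cite[(8.3.20)]{NSW}.

\begin{lemma}\label{L:PT}
Let $c_\ell\in H^1(G_\ell,Z)$ be given for every place $\ell$ of $\Q$, with
$c_\ell=0$ for almost all $\ell$. Suppose that
$\sum_\ell\langle c_\ell,u\rangle_\ell=0$ for all $u\in\cV$, where
$\langle\ ,\ \rangle_\ell$ is the local Tate pairing. Then there is a
$z\in H^1(G_\Q,Z)$ such that $z|_{G_\ell}-c_\ell$ is zero for
$\ell\in S\cup\{\infty\}$ and unramified for all other $\ell$.
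\end{lemma}

\begin{proof}
By Poitou--Tate duality \cite[(8.6.10)]{NSW}, the restricted products of the
groups $H^1(G_\ell,Z)$ and $H^1(G_\ell,Z^\vee)$ are Pontryagin dual, and the
images of $H^1(G_\Q,Z)$ and $H^1(G_\Q,Z^\vee)$ are exact annihilators. Let $W$
be the open subgroup of the first product consisting of the elements that are
zero at $S\cup\{\infty\}$ and unramified elsewhere. The annihilator of $W$
consists of the elements unramified at the primes outside $S$. So the
annihilator of the open subgroup $W+\operatorname{im}H^1(G_\Q,Z)$ is the image
of $\cV$. Hence $(c_\ell)$ lies in this subgroup.
\end{proof}

\begin{lemma}\label{L:M}
There is a finite Galois extension $M/\Q$ containing $L(\mu_m)$ such that
\begin{enumerate}
\item[(a)] every class in $\cV$ restricts to zero on $G_M$;
\item[(b)] every $\sigma\in\Gal(M/\Q)$ with $\sigma^2=1$ acts trivially on $L$.
\end{enumerate}
\end{lemma}

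\begin{proof}
Since $\cV$ is finite, (a) holds for every $M$ containing some fixed number
field $M_0\supset L(\mu_m)$. For each finite Galois $M\supset M_0$, the set
$X_M=\{g\in G_\Q\setminus G_L : g^2\in G_M\}$ is closed, and it shrinks as $M$
grows. An element of every $X_M$ has order two, so by the Artin--Schreier
theorem it is a complex conjugation. This is impossible, because $L$ is totally
real. By compactness some $X_M$ is empty.
\end{proof}

Fix such an $M$, and put $\Gamma=\Gal(M/\Q)$ and $\Gamma_L=\Gal(M/L)$. By (b),
inversion has no fixed points on $\Gamma\setminus\Gamma_L$. So we can choose $T$
with
$$
\Gamma\setminus\Gamma_L=T\sqcup T^{-1}.
$$
Let $f$ be a modulus for $M$ divisible by all primes in $S$. These are the data
in Theorem~\ref{T:main}.

We call a $G_\Q$-module \emph{free} if $G_M$ acts trivially on it and it is free
of finite rank over $(\Z/m\Z)[\Gamma]$. If $P$ is free, then so is
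$P^\vee=\Hom(P,\mu_m)$, because $\mu_m\subset M$.

\begin{lemma}\label{L:res}
If $P$ is free and $D$ is a closed subgroup of $G_\Q$, then restriction
$H^i(D,P)\ra H^i(D\cap G_M,P)$ is injective for all $i$.
\end{lemma}

\begin{proof}
The module $P$ is free over the group ring of $D/(D\cap G_M)$, so it is
coinduced from $D\cap G_M$. The isomorphism of Shapiro's lemma factors through
restriction.
\end{proof}

\subsection{A universal group of class two}\label{SS:univ}

Let $E$ be the set of unordered pairs $\{\sigma,\tau\}\subset\Gamma$ with
$\sigma^{-1}\tau\notin\Gamma_L$. The group $\Gamma$ acts freely on $E$ by left
translation. Indeed, if $\rho\neq1$ fixes $\{\sigma,\tau\}\in E$, then
$\rho^2=1$ and $\rho=\tau\sigma^{-1}\notin\Gamma_L$, contrary to
Lemma~\ref{L:M}(b).

Let $\tilde N$ be the largest nilpotent group of class at most two with
generators $x_\sigma$, for $\sigma\in\Gamma$, satisfying
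$$
x_\sigma^m=1,\qquad [x_\sigma,x_\tau]=1\ \text{ if }\sigma^{-1}\tau\in\Gamma_L .
$$
Clearly $|\tilde N|\leq m^{|\Gamma|+|E|}$. To describe $\tilde N$, fix a total
order on $\Gamma$. The set $(\Z/m\Z)^\Gamma\times(\Z/m\Z)^E$ is a group under
\begin{equation}\label{E:law}
(a,c)(a',c')=\Big(a+a',\ c+c'+(a_\sigma a'_\tau)_{\{\sigma<\tau\}\in E}\Big).
\end{equation}
It has class at most two. It is generated by the elements $(e_\sigma,0)$, where
the $e_\sigma$ are the standard basis vectors, and these satisfy the relations
above. By comparing orders we may identify it with $\tilde N$.

The group $\Gamma$ acts on $\tilde N$ by $\rho(x_\sigma)=x_{\rho\sigma}$. Let
$\tilde Z=[\tilde N,\tilde N]=(\Z/m\Z)^E$ and
$A=\tilde N/\tilde Z=(\Z/m\Z)^\Gamma$. The module $A$ is free. The module
$\tilde Z$ is also free, since $\Gamma$ permutes its basis $[x_\sigma,x_\tau]$
up to sign and acts freely on $E$.

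Let $\Gamma$ act on $N$ through $H$. The elements $\sigma(x)\in N$ satisfy the
relations of $\tilde N$, because $\sigma(x)=\tau(x)$ when
$\sigma^{-1}\tau\in\Gamma_L$. So $x_\sigma\mapsto\sigma(x)$ defines a surjection
$$
\theta:\tilde N\rtimes\Gamma\ra N\rtimes H,\qquad
\theta(\tilde N)=N,\quad\theta(\tilde Z)=Z.
$$

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:proof}

Let $\fp=(\pi)\in\cP$, with $\pi\equiv1\pmod f$, have trivial spin at every
$\sigma\in T$, and let $q=\Nm\fp$. By \eqref{E:sym},
\begin{equation}\label{E:allspins}
\spin(\sigma,\fp)=1\qquad\text{for all }\sigma\in\Gamma\setminus\Gamma_L.
\end{equation}
We write $\bar g$ for the image of $g\in G_\Q$ in $\Gamma$ or in $H$.

\medskip
\noindent{\bf Step 1: the abelian layer.}
Fix an isomorphism $\mu_m\cong\Z/m\Z$ of $G_M$-modules, and let
$\kappa:G_M\ra\Z/m\Z$ be the Kummer character of $\pi$. By Shapiro's lemma there
is a cocycle $\varphi:G_\Q\ra A$ whose restriction to $G_M$ is
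$(\kappa_\sigma)_{\sigma\in\Gamma}$, where
$\kappa_\sigma(g)=\kappa(\tilde\sigma^{-1}g\tilde\sigma)$ for a lift
$\tilde\sigma\in G_\Q$ of $\sigma$. The character $\kappa_\sigma$ is a unit
multiple of the Kummer character of $\sigma\pi$. It is therefore locally trivial
at every place dividing $f$ or $\infty$, totally ramified of order $m$ at
$\sigma\fp$, and unramified elsewhere. The primes $\sigma\fp$ are distinct, so
$\varphi(G_M)=A$. Let
$$
\psi:G_\Q\ra A\rtimes\Gamma,\qquad\psi(g)=(\varphi(g),\bar g).
$$

\medskip
\noindent{\bf Step 2: a global lift.}
The obstruction to lifting $\psi$ to $\tilde N\rtimes\Gamma$ lies in
$H^2(G_\Q,\tilde Z)$. By \eqref{E:law}, its restriction to $G_M$ has coordinates
$\kappa_\sigma\cup\kappa_\tau$, for $\{\sigma<\tau\}\in E$. Up to units of
$\Z/m\Z$, the local invariants of
$\kappa_\sigma\cup\kappa_\tau\in H^2(G_M,\Z/m\Z)\cong\operatorname{Br}(M)[m]$
are the Hilbert symbols $(\sigma\pi,\tau\pi)_v$. These are trivial for
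$v\mid f\infty$, where $\sigma\pi$ is an $m$th power. They are trivial at the
other primes $v\neq\sigma\fp,\tau\fp$, where both entries are units and
$v\nmid m$. At $v=\sigma\fp$ the symbol or its inverse is
$$
\leg{\tau\pi}{\sigma\fp}=\sigma\big(\spin(\sigma^{-1}\tau,\fp)\big)=1,
$$
by \eqref{E:allspins}, and the same argument applies at $\tau\fp$. Hence
$\kappa_\sigma\cup\kappa_\tau=0$ by the Hasse principle for the Brauer group. By
Lemma~\ref{L:res} the obstruction vanishes. Let
$\tilde\psi:G_\Q\ra\tilde N\rtimes\Gamma$ be a lift of $\psi$. It may be
ramified at primes that we do not want.

\medskip
\noindent{\bf Step 3: local lifts.}
For each place $\ell$ of $\Q$ we choose a lift
$\tilde\psi_\ell:G_\ell\ra\tilde N\rtimes\Gamma$ of $\psi|_{G_\ell}$.

Suppose that $\ell\mid f$ or $\ell=\infty$. Then $\varphi$ vanishes on
$G_\ell\cap G_M$, so $\varphi|_{G_\ell}$ is a coboundary by Lemma~\ref{L:res}.
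Thus $\psi|_{G_\ell}$ is the conjugate of $g\mapsto(1,\bar g)$ by an element of
$A$. We lift this element to $\tilde N$, and let $\tilde\psi_\ell$ be the
corresponding conjugate of $g\mapsto(1,\bar g)$.

Suppose that $\ell$ is a prime not dividing $fq$. Then $\psi$ is unramified at
$\ell$, and we obtain an unramified lift $\tilde\psi_\ell$ by lifting the image
of Frobenius. We take $\tilde\psi_\ell=\tilde\psi|_{G_\ell}$ whenever the latter
is unramified. Finally, we put $\tilde\psi_q=\tilde\psi|_{G_q}$.

Two lifts differ by a cocycle, so $\tilde\psi(g)=z_\ell(g)\tilde\psi_\ell(g)$
for a cocycle $z_\ell:G_\ell\ra\tilde Z$. It is trivial for almost all $\ell$.

\medskip
\noindent{\bf Step 4: removing the extra ramification.}
Let $u\in\cV$, and let $\tilde u\in H^1(G_\Q,\tilde Z^\vee)$ be its image under
the map dual to $\theta:\tilde Z\ra Z$. By Lemma~\ref{L:M}(a), $\tilde u$
restricts to zero on $G_M$. Since $\tilde Z^\vee$ is free, $\tilde u=0$ by
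Lemma~\ref{L:res}. Therefore
$$
\langle\theta z_\ell,u\rangle_\ell=\langle z_\ell,\tilde u\rangle_\ell=0
\qquad\text{for every }\ell .
$$
So Lemma~\ref{L:PT} applies to the classes $c_\ell=\theta z_\ell$. Let
$z:G_\Q\ra Z$ be a cocycle in the class that it provides, and define
$$
\Phi:G_\Q\ra N\rtimes H,\qquad\Phi(g)=z(g)^{-1}\,\theta(\tilde\psi(g)).
$$
This is a homomorphism lifting $G_\Q\ra H$, because $Z$ is central in $N$. On
$G_\ell$ it is the product of the cocycle $z^{-1}\cdot\theta z_\ell$ and the
homomorphism $\theta\tilde\psi_\ell$.

If $\ell\in S\cup\{\infty\}$, this cocycle is a coboundary, so $\Phi|_{G_\ell}$
is conjugate to $g\mapsto(1,\bar g)$. In particular
\begin{equation}\label{E:split}
\Phi(G_\ell)\cap N=1\qquad\text{for }\ell\in S\cup\{\infty\}.
\end{equation}
Now let $\ell\notin S\cup\{q\}$ be a prime. The cocycle has unramified class and
inertia acts trivially on $Z$, so the cocycle vanishes on inertia. The
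homomorphism $\theta\tilde\psi_\ell$ is also trivial on inertia. This is clear
if $\ell\nmid f$, and for $\ell\mid f$ it holds because $L$ is unramified at
$\ell$. So $\Phi$ is unramified at all primes outside $S\cup\{q\}$.

\medskip
\noindent{\bf Step 5: conclusion.}
Since $\varphi(G_M)=A$, the subgroup $\Phi(G_M)$ of $N$ surjects onto $N/[N,N]$.
As $N$ is nilpotent, $\Phi(G_M)=N$, and so $\Phi$ is surjective. Let $L'$ be the
fixed field of its kernel. Then property 1 holds. By \eqref{E:split}, all places
above $S\cup\{\infty\}$ split completely in $L'/L$. So $L'$ is totally real,
property 3 holds, and $L'/L$ is unramified outside $q$. Every prime factor of
$|N|$ divides $m$, and $q\nmid m$, so the ramification above $q$ is tame. This
proves Theorem~\ref{T:main}. \qed

\section{Equidistribution of spins}\label{S:spin}

In this section we prove Theorem~\ref{T:spin}. We use the notation of
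Subsection~\ref{SS:spins} and put $n=[M:\Q]$. Implied constants may depend on
$M$, $m$, $f$ and $\epsilon$.

\subsection{Reduction to linear and bilinear sums}

We must show that every non-trivial character of $\mu_m^T$ has mean zero on the
vectors of spins. After shrinking $T$, we may assume that $T$ is non-empty and
that the character is a product of non-trivial characters
$\lambda_\sigma:\mu_m\ra\C^\times$, for $\sigma\in T$. Every $\sigma\in T$ has
order at least $3$, since $T\cap T^{-1}=\emptyset$. Put $\lambda_\sigma(0)=0$.
For a non-zero ideal $\fa$ of $\cO$, define
$$
s(\fa)=\prod_{\sigma\in T}\lambda_\sigma\leg{\sigma\alpha}{\fa}
\quad\text{if $\fa=(\alpha)$ with $\alpha\equiv1\pmod f$},
$$
and $s(\fa)=0$ if there is no such generator. We will prove the following two
lemmas. Only the first uses Conjecture $C(m)$.

\begin{lemma}\label{L:linear}
Assume Conjecture $C(m)$. There is a $\vartheta>0$ such that, uniformly in the
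ideal $\fd$ and in $X\geq2$,
$$
\sum_{\Nm\fa\leq X,\ \fd\mid\fa}s(\fa)\ll X^{1-\vartheta}.
$$
\end{lemma}

\begin{lemma}\label{L:bilinear}
There is a $\vartheta'>0$ such that for all $X_1,X_2\geq1$ and all complex
numbers $v_\fa,w_\fb$ of absolute value at most $1$,
$$
\sum_{\Nm\fa\leq X_1}\ \sum_{\Nm\fb\leq X_2}v_\fa w_\fb\,s(\fa\fb)
\ll(X_1X_2)^{1+\epsilon}\min(X_1,X_2)^{-\vartheta'}.
$$
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:spin}]
For any bounded function $s$ on ideals, the two estimates above imply that
$\sum_{\Nm\fa\leq X}\Lambda(\fa)s(\fa)\ll X^{1-c}$ for some $c>0$
\cite[Proposition 5.2]{FIMR}. Indeed, apply Vaughan's identity for ideals with
both parameters equal to $U=X^{\vartheta/4}$. It produces linear sums with
$\Nm\fd\leq U^2$, which contribute $O(X^{1-\vartheta/2+\epsilon})$ by
Lemma~\ref{L:linear} and partial summation. It also produces bilinear sums with
divisor-bounded coefficients in which both ideals have norm greater than $U$.
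After a dyadic decomposition, and Perron's formula to remove the condition
$\Nm\fa\fb\leq X$, these contribute $O(X^{1+\epsilon}U^{-\vartheta'})$ by
Lemma~\ref{L:bilinear}.

Higher prime powers and primes of degree greater than one contribute
$O(X^{1/2+\epsilon})$. So the sum of $s(\fp)$ over $\fp\in\cP$ with
$\Nm\fp\leq X$ is $o(X/\log X)$, while the number of terms is $\gg X/\log X$.
\end{proof}

\subsection{Proof of Lemma~\ref{L:linear}}

For $\alpha\in M\otimes\R$, let $\|\alpha\|^2$ be the sum of the squares of the
absolute values of its $n$ complex embeddings. Write $\cO=\Z\oplus\Omega$, where
$\Omega$ is a lattice of rank $n-1$. For $\beta\in\Omega$ put
$$
\Delta_\sigma=\sigma\beta-\beta,\qquad
D(\beta)=\prod_{\sigma\in T}\Nm(\Delta_\sigma)
=\prod_{\sigma\in T}\prod_{\rho\in\Gamma}(\rho\sigma\beta-\rho\beta).
$$
If $D(\beta)\neq0$, let $e(\beta)$ be the product of the primes $\ell\nmid f$
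such that $\ell^2\mid D(\beta)$.

\begin{lemma}\label{L:count}
Let $2\leq Y\leq R^{1/4}$, and let $d\leq Y$ be a positive integer. All but
$O(R^{n-1}Y^{-1/3})$ of the $\beta\in\Omega$ with $\|\beta\|\leq R$ have the
following properties: $D(\beta)\neq0$, $e(\beta)\leq Y^2$, and $D(\beta)$ has a
prime factor not dividing $fd\,e(\beta)$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is larger than any fixed constant. Since
$T\cap T^{-1}=\emptyset$, the unordered pairs $\{\rho,\rho\sigma\}$, for
$(\rho,\sigma)\in\Gamma\times T$, are distinct. The automorphisms of $M$ are
linearly independent on $\cO$, and they remain so modulo any prime
$\fl\nmid\Disc(M)$. Hence any two of the linear forms
$\rho\sigma\beta-\rho\beta$ on $\Omega$ are independent, also modulo any prime
$\fl\nmid f$. In particular, $D(\beta)=0$ for only $O(R^{n-2})$ of our $\beta$,
and we discard these.

Let $\ell\nmid f$ be a prime and fix a prime $\fl$ of $M$ above it. As $\ell$ is
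unramified, $\ell^2\mid D(\beta)$ means that one of the following holds:
\begin{enumerate}
\item[(A)] $\fl$ divides two of the linear forms at $\beta$;
\item[(B)] $\fl^2$ divides one of the linear forms at $\beta$.
\end{enumerate}
For each choice of forms, this restricts $\beta$ to a subgroup of index at least
$\ell^2$ in $\Omega/\ell^2\Omega$.

We first bound the number of $\beta$ for which this happens with some $\ell>Y$.
In case (A), $\beta$ lies modulo $\ell$ on a fixed closed subscheme of
$\mathbb A^{n-1}_\Z$ of codimension two, namely the closure of the union of the
pairwise intersections of our hyperplanes. The geometric sieve
\cite[Theorem 3.3]{Bhargava} states that, for a fixed subscheme of codimension
two, the number of lattice points in a ball of radius $R$ that lie on it modulo
some prime larger than $Y$ is $O(R^{n-1}/Y+R^{n-2})$.

In case (B), $\fq^2\mid\Delta_\sigma$ for some $\sigma\in T$ and some prime
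$\fq\mid\ell$. The map $\beta\mapsto\Delta_\sigma$ has rank
$r=n-n/\mathrm{ord}(\sigma)\geq2n/3$, and it takes each value at
$O(R^{n-1-r})$ of our $\beta$. Distinct elements of $\fq^2$ are at distance
$\gg\ell^{2/n}$ from each other. So at most $O((R/\ell^{2/n})^r)$ non-zero
values of $\Delta_\sigma$ lie in $\fq^2$. Case (B) therefore accounts for
$$
\ll R^{n-1}\sum_{\ell>Y}\ell^{-4/3}\ll R^{n-1}Y^{-1/3}
$$
values of $\beta$.

Next, suppose that $e(\beta)>Y^2$ and that all its prime factors are at most
$Y$. Then $e(\beta)$ has a divisor $e$ with $Y<e\leq Y^2$. Since $e^2\leq R$, we
can count residue classes modulo $e^2$. The number of such $\beta$ is
$\ll R^{n-1}\sum_{e>Y}e^{-2+\epsilon}\ll R^{n-1}Y^{-1/3}$.

Finally, suppose that $e=e(\beta)\leq Y^2$ and that every prime factor of
$D(\beta)$ divides $fde$. Fix $\sigma\in T$. For a given $e$, there are
$O(R^\epsilon)$ integers of size $O(R^n)$ composed of primes dividing $fde$.
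Each is the norm of $O(R^\epsilon)$ ideals, and each ideal has $O(R^\epsilon)$
generators of length $O(R)$. So there are $O(R^{3\epsilon})$ possibilities for
$\Delta_\sigma$, each coming from $O(R^{n-2})$ values of $\beta$. Summing over
$e$ gives $O(Y^2R^{n-2+3\epsilon})$, which is $O(R^{n-1}/Y)$.
\end{proof}

We now write the sum in Lemma~\ref{L:linear} as a sum over elements. Let $U_f$
be the group of units congruent to $1$ modulo $f$. By Dirichlet's unit theorem,
there is a $c_0$ such that the cone
$$
\mathcal C=\{\alpha\in M\otimes\R:\ \Nm\alpha>0,\ \|\alpha\|^n\leq c_0\Nm\alpha\}
$$
meets every $U_f$-orbit in $(M\otimes\R)^\times$. Only finitely many $u\in U_f$
satisfy $u\mathcal C\cap\mathcal C\neq\emptyset$. Put
$$
w(\alpha)=\frac1{\#\{u\in U_f:u\alpha\in\mathcal C\}}
\quad\text{if $\alpha\in\mathcal C$ and $\Nm\alpha\leq X$},
$$
and $w(\alpha)=0$ otherwise. The sum to be estimated is
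\begin{equation}\label{E:lines}
\sum_{\beta\in\Omega}\
\sum_{\substack{t\in\Z,\ t+\beta\in\fd\\ t+\beta\equiv1\ (\mathrm{mod}\ f)}}
w(t+\beta)\,s((t+\beta)).
\end{equation}
The non-zero terms have $|t|\leq R/2$ and $\|\beta\|\leq R$, where
$R=c_1X^{1/n}$ for a constant $c_1$. As $n$ is even, $w(t+\beta)$ is determined
by the signs of boundedly many real polynomials in $t$ of degree at most $n$. So
for each $\beta$, the real line is a union of $O(1)$ intervals on each of which
$w(t+\beta)$ is constant.

Let $\delta\leq1$ be given by Conjecture $C(m)$ for $\eta=1/n^2$, and put
$Y=R^{\delta/4}$. We may assume that $X$ is large. If $\Nm\fd>Y$, the trivial
bound $O(X/Y)$ is enough. So suppose that $d=\Nm\fd\leq Y$. The $\beta$ excluded
by Lemma~\ref{L:count} contribute $O(XY^{-1/3})$ to \eqref{E:lines}.

Fix any other $\beta$, and let $\alpha=t+\beta\equiv1\pmod f$. Since
$\sigma\alpha\equiv\Delta_\sigma\pmod\alpha$, the reciprocity law
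\eqref{E:recip} gives
\begin{equation}\label{E:flip}
s((\alpha))=\prod_{\sigma\in T}\lambda_\sigma\leg{\Delta_\sigma}{(\alpha)}
=\prod_{\sigma\in T}\lambda_\sigma\leg{t+\beta}{[\Delta_\sigma]}.
\end{equation}
Let $k=fd\,e(\beta)\leq fY^3$, and let $Q$ be the product of the primes dividing
$D(\beta)$ but not $k$. Then $1<Q\leq R^{n^2}$. Each prime $\ell\mid Q$ divides
$D(\beta)$ exactly once. So there is a unique pair $(\sigma_\ell,\fq_\ell)$ with
$\sigma_\ell\in T$, $\fq_\ell\mid\ell$ and $\fq_\ell\mid\Delta_{\sigma_\ell}$.
Moreover, $\fq_\ell$ has degree one and divides $\Delta_{\sigma_\ell}$ exactly
once. Choose $b\in\Z$ with $b\equiv\beta\pmod{\fq_\ell}$ for all $\ell\mid Q$,
and for $y\in\Z$ put
$$
\chi(y)=\prod_{\ell\mid Q}\lambda_{\sigma_\ell}\leg{y}{\fq_\ell}.
$$
The residue symbol modulo $\fq_\ell$ maps $(\Z/\ell\Z)^\times$ onto $\mu_m$, and
each $\lambda_\sigma$ is non-trivial. So $\chi$ is a primitive Dirichlet
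character of conductor $Q$ and order dividing $m$.

Now restrict $t$ to a residue class modulo $k$, say $t=t_0+ku$. The two
congruence conditions in \eqref{E:lines} depend only on $t_0$, and so do the
factors of \eqref{E:flip} at primes dividing $k$. The product of the remaining
factors is $\chi(t_0+b+ku)=\chi(k)\chi(u+b')$, for an integer $b'$. By
Conjecture $C(m)$, the sum over $u$ is $O(R^{1-\delta})$. So the inner sum in
\eqref{E:lines} is $O(Y^3R^{1-\delta})=O(R/Y)$. Altogether \eqref{E:lines} is
$O(XY^{-1/3})$. This proves Lemma~\ref{L:linear} with
$\vartheta=\delta/(12n)$. \qed

\subsection{Proof of Lemma~\ref{L:bilinear}}

By symmetry we may assume that $X_1\geq X_2$, and we need only consider ideals
prime to $f$. Let $J$ be the group of fractional ideals prime to $f$. By
condition (iii), we can choose a homomorphism $\fa\mapsto a_\fa$ from $J$ to
$M^\times$ with $[a_\fa]=\fa$. Let $J_1\subset J$ be the subgroup of ideals
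$\fc=(\gamma)$ with $\gamma\equiv1\pmod f$. It has finite index. For such an
ideal, $\gamma/a_\fc$ is a unit of $\cO[1/f]$. By condition (ii), its class
modulo $m$th powers defines a homomorphism from $J_1$ to a finite group. Let
$J_0$ be the kernel. For $\fc\in J_0$, the element $a_\fc$ and its conjugates
are $m$th powers locally at all primes dividing $f$.

It is enough to treat the part of the sum in which $\fa$ and $\fb$ lie in fixed
cosets of $J_0$ whose product lies in $J_1$. Then there is a fixed
$u\in\cO[1/f]^\times$ such that $\fa\fb$ has a generator congruent to $1$ modulo
$f$ which equals $ua_\fa a_\fb$ times the $m$th power of a unit of $\cO[1/f]$.
So
$$
s(\fa\fb)=\prod_{\sigma\in T}\lambda_\sigma\left[
\leg{\sigma(ua_\fa)}{\fa}\leg{\sigma(ua_\fb)}{\fb}
\leg{\sigma a_\fb}{\fa}\leg{\sigma a_\fa}{\fb}\right].
$$
By \eqref{E:recip}, the last symbol is a constant multiple of
$\leg{a_\fb}{\sigma\fa}=\sigma\leg{\sigma^{-1}a_\fb}{\fa}$. We absorb the
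constants and the first two symbols into $v_\fa$ and $w_\fb$. It remains to
bound
$$
\Sigma=\sum_{\fa,\fb}v_\fa w_\fb\,\xi_\fb(\fa),\qquad
\xi_\fb(\fa)=\prod_{\sigma\in T}\lambda_\sigma\leg{\sigma a_\fb}{\fa}\cdot
(\lambda_\sigma\circ\sigma)\leg{\sigma^{-1}a_\fb}{\fa},
$$
where we set $\xi_\fb(\fa)=0$ if $\fa$ is not prime to $f$.

By Artin reciprocity and condition (i), $\xi_\fb$ is a ray class character
modulo $f\prod_{\sigma\in T}(\sigma\fb)(\sigma^{-1}\fb)$. This ideal has norm
$O(X_2^n)$. Suppose that a rational prime divides $\Nm\fb\Nm\fb'$ exactly once,
and let $\fq$ be the prime above it that divides $\fb\fb'$. The conjugates of
$\fq$ are distinct, and $T\cap T^{-1}=\emptyset$. So for $\sigma\in T$, exactly
one of the factors defining $\xi_\fb\overline{\xi_{\fb'}}$ is ramified at
$\sigma\fq$. Hence $\xi_\fb\overline{\xi_{\fb'}}$ is non-principal unless
$\Nm\fb\Nm\fb'$ is squarefull, and this happens for $O(X_2^{1+\epsilon})$ pairs
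$(\fb,\fb')$. We use the following weak form of Landau's extension of the
P\'olya--Vinogradov inequality \cite{Landau}: if $\xi$ is a non-principal ray
class character of $M$ modulo an ideal of norm $Q$, then
$\sum_{\Nm\fc\leq V}\xi(\fc)\ll QV^{1-1/n}$.

Let $h=n(2n+1)$. By H\"older's inequality and the multiplicativity of $\xi_\fb$,
$$
|\Sigma|^h\ll X_2^{h-1}\sum_\fb\Big|\sum_\fa v_\fa\xi_\fb(\fa)\Big|^h
=X_2^{h-1}\sum_{\Nm\fc\leq X_1^h}v'_\fc\sum_\fb w'_\fb\,\xi_\fb(\fc),
$$
with $|w'_\fb|=1$ and $v'_\fc\ll X_1^\epsilon$. The Cauchy--Schwarz inequality
in $\fc$ gives
\begin{align*}
|\Sigma|^{2h}&\ll X_2^{2h-2}X_1^{h+\epsilon}\sum_{\fb,\fb'}
\Big|\sum_{\Nm\fc\leq X_1^h}\xi_\fb(\fc)\overline{\xi_{\fb'}(\fc)}\Big|\\
&\ll X_2^{2h-2}X_1^{h+\epsilon}
\Big(X_2^{1+\epsilon}X_1^h+X_2^{2n+2}X_1^{h-(2n+1)}\Big)
\ll X_1^{2h+\epsilon}X_2^{2h-1+\epsilon},
\end{align*}
where the last step uses $X_1\geq X_2$. This proves Lemma~\ref{L:bilinear} with
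$\vartheta'=1/(2h)$. \qed

\section{Groups built from class two}\label{S:groups}

In this section $\gamma_i$ denotes the $i$th term of the lower central series of
$G$, so that $\gamma_2=[G,G]$. The first lemma is the analog of Neftin's result
\cite{Neftin} on generators of semiabelian $p$-groups.

\begin{lemma}\label{L:gens}
Let $G$ be a finite nilpotent group built from class two, and let $d=d(G)$.
There are generators $g_1,\dots,g_d$ of $G$ such that, for each $j$, the normal
closure of $g_j$ in $\langle g_1,\dots,g_j\rangle$ has class at most two.
\end{lemma}

\begin{proof}
First let $G$ be a $p$-group, with a chain \eqref{E:chain}. The subgroups $N_i$
generate $G$. So their union contains elements $g_1,\dots,g_d$ that map to a
basis of the Frattini quotient, and these generate $G$. Order them so that
$g_j\in N_{i(j)}$ with $i(1)\leq\dots\leq i(d)$. Then
$\langle g_1,\dots,g_j\rangle\subset G_{i(j)}$, so the normal closure in
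question lies in $N_{i(j)}$.

In general $G$ is the product of its Sylow subgroups. Each is a quotient of $G$,
so it is built from class two. Choose generators $g_{j,p}$ of each Sylow
subgroup as above, adding copies of $1$ at the end of the list to make its
length $d$. Then the elements $g_j=\prod_pg_{j,p}$ have the required property.
\end{proof}

\begin{proposition}\label{P:examples}
Finite nilpotent groups of class at most three, and groups of order dividing
$p^5$, are built from class two.
\end{proposition}

\begin{proof}
Let $G$ have class at most three and generators $g_1,\dots,g_r$. The normal
subgroup $N_i=\langle g_i\rangle\gamma_2$ is cyclic modulo $\gamma_2$, so
$[N_i,N_i]=[N_i,\gamma_2]\subset\gamma_3$, which is central. Thus $N_i$ has
class at most two, and we take $G_i=N_i\cdots N_1$.

A group $G$ of order dividing $p^5$ and class greater than three has order $p^5$
and class four. Then $G/\gamma_2$ and $\gamma_2/\gamma_4$ have order $p^2$, and
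$\gamma_4$ is central. Let $N$ be the centralizer of $\gamma_2/\gamma_4$ in $G$.
It is a proper subgroup because $\gamma_3\neq\gamma_4$. It has index $p$,
because $p^2$ does not divide the order of the automorphism group of a group of
order $p^2$. So $N/\gamma_2$ is cyclic and
$[N,N]=[N,\gamma_2]\subset\gamma_4$. Hence $N$ has class at most two, and
$G=N\langle g\rangle$ for any $g\notin N$.
\end{proof}

Non-semiabelian groups of order $p^5$ are well known (see \cite{Dentzer}). We
include an example for completeness.

\begin{proposition}\label{P:notsemi}
Let $p\geq5$ and $d\geq2$. The largest $d$-generator group $G$ of class three
and exponent $p$ is not semiabelian.
\end{proposition}

\begin{proof}
Suppose that it is, and take a shortest chain \eqref{E:chain} with abelian
$N_i$. Then $G_{r-1}\neq G$, so the abelian normal subgroup $N_r$ is not
contained in the Frattini subgroup. Under the Lazard correspondence, $G$ becomes
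the free nilpotent Lie algebra $\mathfrak g$ of class three on $d$ generators
over $\F_p$. The subgroup $N_r$ becomes an abelian ideal containing an element
$a\notin[\mathfrak g,\mathfrak g]$. Extend $a$ to a free generating set
$a,b,\dots$. The ideal contains $a$ and $[a,b]$, but $[a,[a,b]]\neq0$. This is a
contradiction.
\end{proof}

\section{Further questions}\label{S:further}

We have not proved Theorem~\ref{T:class3} unconditionally. Conjecture $C(m)$
enters at one point, the estimate for the inner sum in \eqref{E:lines}. There we
need cancellation only on average over $\beta$, with $\chi$ and the interval
both determined by $\beta$. Can this average be estimated directly for the sets
$T$ of Subsection~\ref{SS:field} and their subsets? For a minimal realization
even less is needed, since Theorem~\ref{T:main} asks for a single prime with
trivial spins at each of $d(G)$ steps.

One may also ask about nilpotent groups of class four. The normal closure of a
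generator can then have class three. In Step 2 of Subsection~\ref{SS:proof} one
would need a second lift, whose obstruction involves triple Massey products of
conjugates of $\pi$. We do not know an analog of \eqref{E:flip} that relates
these invariants to Dirichlet characters.

\end{document}
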